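\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\noindent{\sffamily\bfseries\Large Validity of global-null $p$-values following quadratic aggregate tests}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Groups of coefficients are often screened by a quadratic aggregate test before their members are examined. Heller, Meir and Chatterjee showed that after screening by Wald's test, a conditional $p$-value computed under the global null is valid whatever the nuisance coefficients are. For other quadratic tests, such as SKAT, they gave a large-sample argument. We prove exact validity for several further families of tests. We then classify every covariance matrix, test matrix and contrast. Under stringent selection, the worst-case type I error equals the nominal level, exceeds it by a vanishing amount, or tends to one, according to an explicit spectral criterion. The last case is generic in dimension three or more. Finally, we give a $p$-value that is valid in finite samples after every quadratic test and reduces to the global-null $p$-value after Wald's test. Inverting it gives confidence intervals with conditional coverage at every parameter value.
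\end{abstract}

\section{Introduction}

In studies of rare genetic variants, the evidence for any one variant is usually weak. The variants in a gene are therefore tested together, commonly with a quadratic statistic such as SKAT \citep{Wu11}, and only the significant genes are examined further. The follow-up tests must account for this selection. Since thousands of genes are screened, the selection level is very small.

One solution is to condition on selection and on a sufficient statistic for the nuisance parameters \citep{Lee16,Fithian14}. It was developed for aggregate tests by \citet{Heller18} and by \citet{HMC}, henceforth HMC. Later work treats summary statistics with a reference panel \citep{Frostig22} and screening by an $F$-test with unknown variance \citep{McGough25}. The resulting polyhedral $p$-values are exact, but the extra conditioning can cost much power.

HMC therefore proposed a second $p$-value, which conditions on selection alone and sets all nuisance parameters to zero. Their Theorem 3.2 states that this global-null $p$-value is valid after Wald's test.\footnote{Numbered references to HMC are to arXiv:1711.00497.} Their Appendix G gives the analogous statement for a symmetric linear test, which is a quadratic test of rank one. For a general positive definite test matrix they use the Gaussian correlation inequality to obtain validity as the sample size grows, with the parameter and the selection level fixed. We know of no later finite-sample result on this $p$-value for general quadratic tests.

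The natural conjecture is that the global null is least favourable after every quadratic test. We show that this is false, and we determine what is true instead. We extend exact validity well beyond Wald's test (Theorem \ref{thm-exact}). We give a necessary and sufficient condition for validity at all small selection levels, together with the limiting worst-case error when it fails (Theorem \ref{thm-class}). We then extend the theorem of HMC to all quadratic tests by modifying the $p$-value (Theorem \ref{thm-all}). The modification conditions on one scalar, namely the cross term that vanishes in their proof.

We fix notation in \S~\ref{sec-setup}. Tests are treated in \S~\ref{sec-testing} and confidence intervals in \S~\ref{sec-ci}. Remaining questions are collected in \S~\ref{sec-discuss}, and the proofs are in the appendices.

\section{The set-up and the goals}\label{sec-setup}

We observe $\hat\beta\sim N_m(\beta,\Sigma)$, where $\Sigma$ is known and positive definite. The group is selected if $S=\hat\beta'K\hat\beta>s$. Here $K\ne0$ is positive semidefinite, and $s$ is chosen so that selection has probability $t_1\in(0,1)$ when $\beta=0$. Thus $t_1\to0$ is the same as $s\to\infty$. After selection we test $H:\eta'\beta=0$ for a fixed $\eta\ne0$, typically a coordinate vector.

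It is convenient to standardize. Put
\[
X=\Sigma^{-1/2}\hat\beta,\qquad \mu=\Sigma^{-1/2}\beta,\qquad A=\Sigma^{1/2}K\Sigma^{1/2},\qquad v=\frac{\Sigma^{1/2}\eta}{\sqrt{\eta'\Sigma\eta}} .
\]
Then $X\sim N(\mu,I)$, $S=X'AX$, the usual $z$-statistic is $Z=v'X$, and $H$ says that $v'\mu=0$. We scale $K$ so that \emph{the largest eigenvalue of $A$ is one}, and write $d$ for its multiplicity. Let $\Lambda$ be the set of eigenvalues of $A$ whose eigenspaces are not orthogonal to $v$. So $|\Lambda|=1$ exactly when $v$ is an eigenvector of $A$. Wald's test is the case $A=I$. Throughout, $G$ denotes a standard normal variable or vector, $\phi$ and $\bar\Phi$ are the standard normal density and upper tail, and $\Rightarrow$ is convergence in law.

The global-null $p$-value at $Z=z$ is
\[
p_{GN}=\Pr\nolimits_0(|Z|\ge|z|\mid S>s).
\]
For $\alpha\in(0,1)$, the event $p_{GN}\le\alpha$ is the event that $|Z|\ge b(s)$, where $b(s)$ is the conditional $1-\alpha$ quantile of $|Z|$ under $\mu=0$. Our first goal is to understand the worst-case conditional type I error
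\[
\bar\alpha(t_1)=\sup_{\mu:\,v'\mu=0}\Pr\nolimits_\mu(p_{GN}\le\alpha\mid S>s).
\]
Taking $\mu=0$ shows that $\bar\alpha(t_1)\ge\alpha$, so the test is valid exactly when $\bar\alpha(t_1)=\alpha$. Our second goal is a replacement for $p_{GN}$ that is always valid.

\section{Testing following selection}\label{sec-testing}

\subsection{Exact validity of the global-null $p$-value}

We begin with conditions under which the global null is least favourable at all levels.

\begin{theorem}\label{thm-exact}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $v$ is an eigenvector of $A$ with eigenvalue $0$ or $1$;
\item[(b)] $v$ is an eigenvector of $A$ and $d\ge2$;
\item[(c)] $v$ and the range of $A$ lie in a subspace of dimension at most two.
\end{enumerate}
Then for all $b,s>0$ and all $\mu$ with $v'\mu=0$,
\begin{equation}\label{eq-dom}
\Pr\nolimits_\mu(|Z|>b\mid S>s)\le\Pr\nolimits_0(|Z|>b\mid S>s).
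\end{equation}
Hence $\bar\alpha(t_1)=\alpha$ for all $\alpha$ and $t_1$.
\end{theorem}
The proof is in Appendix \ref{app-exact}.

Wald's test falls under (a). Case (c) covers every test of rank one and every test with $m=2$.

\begin{example}[Weighted sums of independent statistics]
If $\Sigma$ and $K$ are diagonal, then every coordinate corresponds to an eigenvector of $A$. By (b), all $m$ global-null $p$-values are valid whenever the two largest weights $K_{jj}\Sigma_{jj}$ are equal, however the remaining weights are chosen.
\end{example}

\subsection{A classification of all quadratic tests}

Each pair $(A,v)$ belongs to exactly one of the following classes.
\begin{center}
\begin{tabular}{ll}
\hline
Class & Definition\\
\hline
Ia & $\Lambda=\{\lambda\}$, and either $\lambda\in\{0,1\}$, or $d\ge2$, or $\rank A\le2$\\
Ib & $\Lambda=\{1,\lambda\}$ with $\lambda<1$, and $d=1$\\
II & $\Lambda=\{\lambda\}$ with $0<\lambda<1$, $d=1$ and $\rank A\ge3$\\
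III & all other pairs\\
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm-class}
Fix $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] In class Ia, $\bar\alpha(t_1)=\alpha$ for all $t_1$. In class Ib, $\bar\alpha(t_1)=\alpha$ for all sufficiently small $t_1$.
\item[(ii)] In class II, $\bar\alpha(t_1)>\alpha$ for all sufficiently small $t_1$, and $\bar\alpha(t_1)\to\alpha$ as $t_1\to0$.
\item[(iii)] In class III, $\bar\alpha(t_1)\to1$ as $t_1\to0$.
\end{enumerate}
\end{theorem}
The proof is in Appendix \ref{app-class}.

The main mechanism behind (iii) is simple. Stringent selection multiplies the mean along an eigenvector with eigenvalue $\lambda<1$ by about $1/(1-\lambda)$. If $v$ involves several eigenvalues, then components of $\mu$ that cancel in $v'\mu$ no longer cancel after selection.

\begin{corollary}\label{cor-all}
The global-null $p$-value is valid for all contrasts and all $\alpha,t_1$ if and only if $K$ is proportional to $\Sigma^{-1}$, or $\rank K=1$, or $m\le2$. If $m\ge3$, then for each $\Sigma$ and Lebesgue-almost every positive definite $K$, all $m$ coordinates are in class III.
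\end{corollary}
The proof is in Appendix \ref{app-cor}.

The failure is substantial at realistic selection levels.

\begin{example}\label{ex-fail}
Let $m=4$, $K=\operatorname{diag}(1,1,\frac12,0)$ and $s=24.5$. Let $\Sigma$ be the identity except that $\Sigma_{34}=\Sigma_{43}=r$. Then $t_1\approx\sqrt2e^{-12.25}\approx6.8\times10^{-6}$. We test $\beta_4=0$ at $\alpha=0.05$, with $\beta=(0,0,\beta_3,0)'$. As $r\to1$, $Z$ becomes $\hat\beta_3-\beta_3$, and its density given selection is proportional to
\[
\phi(z)\min\bigl[1,\exp\{(z+\beta_3)^2/4-12.25\}\bigr].
\]
For $\beta_3=0$ this is $e^{-z^2/4}$ times a nonincreasing function of $|z|$, so $b(s)\le1.96\sqrt2<2.772$. For $\beta_3=3.5$ it equals $\phi(z)$ on $z\ge3.5$, equals $\phi(3.5)e^{-(z-3.5)^2/4}$ on $[-10.5,3.5]$, and is smaller than the latter expression on $z<-10.5$. Since $\bar\Phi(3.5)/\phi(3.5)\in(0.266,0.267)$, the conditional type I error is at least
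\[
\frac{0.266+\int_0^{0.728}e^{-t^2/4}\,dt}{0.267+\sqrt\pi}>0.47 .
\]
By continuity it exceeds $0.47$ for $r$ close to one, also when $K_{44}$ is small and positive.
\end{example}

\begin{remark}
HMC recommend the hybrid $p$-value $2\min(p',p_{GN})$, where $p'$ is the polyhedral $p$-value. It is at most $2p_{GN}$, so its worst-case error also tends to one in class III. This does not contradict their large-sample statement, but shows that the statement is not uniform in $\beta$.
\end{remark}

\begin{remark}\label{rem-Ib}
The restriction to small $t_1$ in class Ib cannot be removed in general. In class II our proof finds a violation at a mean $\mu$ orthogonal to both $v$ and the leading eigenvector. Rotating $v$ slightly towards the leading eigenvector gives a pair in class Ib. The same $\mu$ satisfies $H$, and the violation persists by continuity.
\end{remark}

\subsection{A conditional $p$-value for every quadratic test}\label{sub-all}

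Put $a=v'Av$, $g=Av-av$ and $L=g'X$. With $W=X-Zv$ we have
\[
S=aZ^2+2LZ+W'AW .
\]
The polyhedral $p$-value $p'$ is the upper tail probability of $Z$ under $H$, given selection and all of $W$. We condition on selection and $L$ only. Let $\Pi$ be the orthogonal projection onto $\{v,Av\}^\perp$. For each possible value $l$ of $L$, let
\[
q(l)=\min\{w'Aw:\ v'w=0,\ g'w=l\}.
\]
Take independent $Z^*\sim N(\theta,1)$ and $Q_0=G'\Pi A\Pi G$, and set
\[
S^*=aZ^{*2}+2lZ^*+q(l)+Q_0 .
\]
Define
\begin{equation}\label{eq-pstar}
p^{\pm}_\theta(z,l)=\sup_{0\le u\le s}\Pr(\pm Z^*\ge\pm z\mid S^*>u),\qquad
p^*=\min\{1,\,2p_0^+(Z,L),\,2p_0^-(Z,L)\}.
\end{equation}
Each probability is a ratio of one-dimensional integrals of the tail of a central weighted chi-square variable. The only optimization is over the scalar $u$.

\begin{theorem}\label{thm-all}
For all $\Sigma,K,\eta,t_1$ and all $\mu$ with $v'\mu=0$,
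\[
\Pr\nolimits_\mu(p^*\le\alpha\mid S>s)\le\alpha\qquad\text{for all }\alpha\in(0,1).
\]
In cases (a) and (b) of Theorem \ref{thm-exact}, and in particular after Wald's test, $p^*=p_{GN}$.
\end{theorem}
The proof is in Appendix \ref{app-all}.

The polyhedral $p$-value is also always valid, and so is a test of $|Z|$ with a worst-case critical value. The next result shows that $p^*$ can succeed where both of these fail. Its first part is a bound that does not depend on the selection level.

\begin{theorem}\label{thm-power}
Let $\lambda_*$ be the largest eigenvalue of $\Pi A\Pi$.
\begin{enumerate}
\item[(i)] Suppose that $\lambda_*>a$, and put $T=v'(I-A/\lambda_*)X$ and $M=\min(|Z|,|T|)$. If $ZT>0$ and $M^2\ge(1-a/\lambda_*)^{-1}$, then for every $t_1$,
\[
p^*\le4(1+|Z|)e^{-M^2/2}.
\]
\item[(ii)] Suppose that $1\notin\Lambda$ and $|\Lambda|\ge2$, and let $\mu=\delta v$. Let $t_1\to0$ and then $\delta\to\infty$. The conditional power of the level $\alpha$ test based on $p^*$ tends to one. The power of any valid test that compares $|Z|$ with a critical value depending only on $t_1$ tends to zero. The limiting power of the test based on $p'$ is at most $\alpha^{1-1/\sigma^2}<1$, where $\sigma^2=v'(I-A)^{-1}v$ and the inverse is taken on the orthogonal complement of the leading eigenspace.
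\end{enumerate}
\end{theorem}
The proof is in Appendix \ref{app-power}.

\subsection{Conditional error rates for a selected group}

By Theorem \ref{thm-all} and the union bound, the modified hybrid $p$-value $2\min(p',p^*)$ is valid after every quadratic test. Holm's procedure and the procedure of \citet{BY01} require only valid $p$-values. Applied to $p^*$, or to the modified hybrid, for the $m$ coordinates, they control the conditional FWER and the conditional FDR, respectively, in finite samples. After Wald's test the modified hybrid is the hybrid of HMC.

\section{Interval estimation following selection}\label{sec-ci}

The regime switching intervals of HMC (their Theorem 4.4) are guaranteed at $\beta=0$, and asymptotically at each fixed $\beta\ne0$. Inverting \eqref{eq-pstar} gives a guarantee at every $\beta$.

\begin{theorem}\label{thm-ci}
The set $\mathcal I=\{\theta:\ p_\theta^+(Z,L)>\alpha/2,\ p_\theta^-(Z,L)>\alpha/2\}$ is an interval. For all $\Sigma,K,\eta,t_1$ and $\beta$,
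\[
\Pr\bigl(\eta'\beta\in\sqrt{\eta'\Sigma\eta}\;\mathcal I\ \big|\ S>s\bigr)\ge1-\alpha .
\]
\end{theorem}
The proof is in Appendix \ref{app-all}.

\section{Discussion}\label{sec-discuss}

The global-null calibration is exact for a much larger family than Wald's test, but for a generic test matrix it fails as badly as possible under stringent selection. The class of a given problem can be read from the spectral decomposition of $A$. Under the conditions of Theorem \ref{thm-exact} one may use $p_{GN}$, and otherwise $p^*$ is a valid substitute.

Theorem \ref{thm-class} covers all pairs $(A,v)$. In classes Ib, II and III it concerns small $t_1$, and we do not give an explicit threshold. In particular, apart from case (c) and Remark \ref{rem-Ib}, we do not decide which pairs in class Ib are valid at every $t_1$. We also make no claim that $p^*$ has optimal power, or that it always improves on $p'$. All results assume a normal estimator with known covariance.

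\appendix

\section{Proof of Theorem \ref{thm-exact}}\label{app-exact}

\begin{lemma}\label{lem-mix}
(i) If $\xi\sim N(\nu,I)$ and $D$ is positive semidefinite, then $\xi'D\xi$ has the law of $G'DG+Y$ for some $Y\ge0$ independent of $G$.

(ii) If $Y\ge0$ is independent of $(Z,S)$ and $S$ is unbounded above, then for every Borel set $\mathcal B$,
\[
\Pr(Z\in\mathcal B\mid S+Y>s)\le\sup_{u\le s}\Pr(Z\in\mathcal B\mid S>u).
\]
\end{lemma}
\begin{proof}
For (i), diagonalize $D$ and use the fact that a noncentral $\chi^2_1$ variable is $\chi^2_{1+2N}$ with $N$ Poisson. In (ii) the left side is a weighted average of $\Pr(Z\in\mathcal B\mid S>u)$ over $u=s-Y$.
\end{proof}

The next lemma is a monotonicity property of the kind introduced by \citet{Efron65}. The standard argument needs a log-concave complementary summand \citep{Saumard17}, which need not be available when $v$ is the leading eigenvector. We use the theorem of \citet{Prekopa73} that integrating a log-concave function over some of its variables preserves log-concavity. The log-concavity of $J_\tau$ below is essentially that of the distribution function of a weighted chi-square sum, for which see also \citet{Mukerjee13}.

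\begin{lemma}\label{lem-mono}
In cases (a) and (b), $\Pr_0(|Z|>b\mid S>u)$ is nondecreasing in $u$.
\end{lemma}
\begin{proof}
Let $R=\sum_i\lambda_iG_i^2$ with $0\le\lambda_i\le\tau$, where $\tau>0$. Let $\mathcal E\sim\chi^2_2$ be independent of $R$. The density of $\tau\mathcal E+R$ is
\[
f_\tau(u)=(2\tau)^{-1}e^{-u/(2\tau)}J_\tau(u),\qquad J_\tau(u)=E\bigl[e^{R/(2\tau)}1\{R\le u\}\bigr].
\]
The function $1\{\sum\lambda_ix_i^2\le u\}\exp\{-\sum(1-\lambda_i/\tau)x_i^2/2\}$ is log-concave in $(x,u)$. Hence $J_\tau$ and $f_\tau$ are log-concave.

Write $Av=\lambda v$. If $\lambda=0$, then $Z$ and $S$ are independent. Suppose next that $0<\lambda<1$ and $d\ge2$. Then $S-\lambda Z^2$ is independent of $Z$ and has a density of the form $f_1$, so its survival function $\bar F$ is log-concave. The density of $|Z|$ given $S>u$ is proportional to $\phi(z)\bar F(u-\lambda z^2)$. This family has a monotone likelihood ratio in $u$, which proves the claim.

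It remains to treat $\lambda=1$. The case $m=1$ is immediate, so let $m\ge2$. In an eigenbasis,
\[
Z=X_1,\qquad S=X_1^2+\lambda_2X_2^2+R,\qquad R=\sum_{i\ge3}\lambda_iX_i^2,\qquad 0\le\lambda_i\le\lambda_2\le1 .
\]
Put $\mathcal E=X_1^2+X_2^2$ and $C=X_1^2/\mathcal E$. The variables $\mathcal E,C,R$ are independent, and
\[
Z^2=C\mathcal E,\qquad S=\tau\mathcal E+R,\qquad \tau=\tau(C)=C+\lambda_2(1-C)\ge\lambda_2 .
\]
Given $C$ and $S=u>0$, the law of $R$ is its original law weighted by $e^{r/(2\tau)}1\{r\le u\}$. Therefore
\begin{equation}\label{eq-J}
\Pr\nolimits_0(Z^2\ge b^2\mid C,S=u)=\frac{J_\tau(u-b^2\tau/C)}{J_\tau(u)} .
\end{equation}
This is nondecreasing in $u$ by log-concavity. It is also nondecreasing in $C$. Indeed, as $C$ grows, $\tau/C$ does not increase, while $\tau$ does not decrease, so the weighted law of $R$ becomes stochastically smaller.

For $\tau<\tau'$, the variable $\tau'\mathcal E$ has the law of $\tau\mathcal E+Y$, where $Y$ is independent of $\mathcal E$, equals zero with probability $\tau/\tau'$, and is otherwise a copy of $\tau'\mathcal E$. This is checked by Laplace transforms. It follows that $f_{\tau'}(u)/f_\tau(u)=E f_\tau(u-Y)/f_\tau(u)$ is nondecreasing in $u$. The law of $C$ given $S=u$ is its original law weighted by $f_{\tau(C)}(u)$, so it is stochastically nondecreasing in $u$.

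Averaging \eqref{eq-J} over $C$ shows that $\Pr_0(|Z|>b\mid S=u)$ is nondecreasing in $u$. The same is then true given $S>u$.
\end{proof}

\paragraph{Cases (a) and (b).} Here $S=\lambda Z^2+W'AW$, with $W$ independent of $Z$. By Lemma \ref{lem-mix}(i), the law of $(Z,S)$ under any $\mu\perp v$ is that of $(Z,S+Y)$ under $\mu=0$, for an independent $Y\ge0$. Lemmas \ref{lem-mix}(ii) and \ref{lem-mono} give \eqref{eq-dom}.

\medskip
Case (c) needs a different argument, because the likelihood ratio need not be monotone. For a fixed real $\delta$, put
\[
H(c,h)=\Pr(|G-c|>h),\qquad H_\delta(c,h)=\frac{H(c-\delta,h)+H(c+\delta,h)}2,\qquad\Psi=\frac{H_\delta}H .
\]

\begin{lemma}\label{lem-psi}
On $c,h\ge0$, the function $\max(\Psi,1)$ is nondecreasing in $h$ and nonincreasing in $c$.
\end{lemma}
\begin{proof}
It suffices to show that $\partial_h\Psi\ge0$ and $\partial_c\Psi\le0$ at points with $c,h>0$ and $\Psi\ge1$.

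Fix $h$ and put $D=-\partial_hH=\phi(h-c)+\phi(h+c)$. Both $D$ and $H$ are even in $c$, and $\partial_cH=\phi(h-c)-\phi(h+c)>0$ for $c>0$. So $D=\Gamma(H)$ for a function $\Gamma$, with
\[
\Gamma'(H)=\frac{\partial_cD}{\partial_cH}=h-c\coth(hc).
\]
This decreases in $c$, so $\Gamma$ is concave. Moreover
\[
\frac HD=\int_h^\infty\frac{\phi(t)\cosh(ct)}{\phi(h)\cosh(ch)}\,dt
\]
increases in $c\ge0$, so $\Gamma(y)/y$ decreases in $y$. If $H_\delta\ge H$, Jensen's inequality now gives
\[
-\partial_hH_\delta\le\Gamma(H_\delta)\le H_\delta\,D/H .
\]
This says that $\partial_h\Psi\ge0$.

Let $\kappa$ be the value of $\Psi$ at the point in question, and put $F(t)=\phi(t)\{e^{-\delta^2/2}\cosh(\delta t)-\kappa\}$. Then $H_\delta-\kappa H=\int_{|t-c|>h}F(t)\,dt$ identically in $(c,h)$. At our point, therefore,
\[
H\,\partial_h\Psi=-F(c-h)-F(c+h),\qquad H\,\partial_c\Psi=F(c-h)-F(c+h).
\]
If $F(c+h)\ge0$, then $\partial_h\Psi\ge0$ forces $F(c-h)\le0$, so $\partial_c\Psi\le0$. If $F(c+h)<0$, then on $|t|\le c+h$ the function $-F$ is a product of two positive nonincreasing functions of $|t|$. Since $|c-h|\le c+h$, we again have $F(c-h)\le F(c+h)$.
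\end{proof}

\paragraph{Case (c).} If $S$ is a function of $Z$, then \eqref{eq-dom} is an equality. Otherwise, completing the square in the plane gives
\[
S=a_1(V-\gamma Z)^2+a_2Z^2,\qquad a_1>0,\quad a_2\ge0,
\]
where $V\sim N(\delta,1)$ is the coordinate orthogonal to $v$. We choose its sign so that $\gamma\ge0$. Put $h(z)=\{(s-a_2z^2)_+/a_1\}^{1/2}$. Given selection, the density of $|Z|$ is proportional to $\phi(z)H_\delta(\gamma z,h(z))$ under $\mu$, and to $\phi(z)H(\gamma z,h(z))$ under $0$. The ratio of these densities is $\Psi(\gamma z,h(z))/k$, where
\[
k=\Pr\nolimits_\mu(S>s)/\Pr\nolimits_0(S>s)\ge1
\]
by Lemma \ref{lem-mix}(i). By Lemma \ref{lem-psi}, the set of $z\ge0$ on which the ratio exceeds one is empty or is an interval starting at zero. This single crossing implies \eqref{eq-dom}. \qed

\section{Proof of Theorem \ref{thm-class}}\label{app-class}

Write $X=(X^{(1)},X^{(2)})$ for the components in the leading eigenspace and in its orthogonal complement, and split $\mu$ and $v$ in the same way. Let $B$ be the restriction of $I-A$ to the complement, where it is positive definite. Put $\rho=\|X^{(1)}\|$ and $\Delta=\|X^{(2)}\|^2+S-s$. On $\{S>s\}$,
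\begin{equation}\label{eq-Delta}
|\rho-\sqrt s|\le\Delta/\sqrt s,\qquad 0\le\|X\|^2-s\le\Delta .
\end{equation}
The first lemma is a conditional form of the classical tail asymptotics of \citet{Zolotarev61}.

\begin{lemma}\label{lem-limit}
Fix $\mu$ and let $s\to\infty$. Then $\Pr_\mu(S>s)/\Pr_\mu(\rho^2>s)$ has a finite limit, and the following hold conditionally on $S>s$.
\begin{enumerate}
\item[(i)] $X^{(2)}\Rightarrow N(B^{-1}\mu^{(2)},B^{-1})$ and $S-s\Rightarrow\chi^2_2$, jointly and with independent limits.
\item[(ii)] For some $\epsilon>0$, $Ee^{\epsilon\Delta}$ remains bounded.
\item[(iii)] If $\mu^{(1)}=0$, then $X^{(1)}/\rho$ is uniform on the unit sphere and independent of $(\rho,X^{(2)})$. Otherwise it tends in probability to $\mu^{(1)}/\|\mu^{(1)}\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The unconditional density of $\rho$ is proportional to $r^{d-1}e^{-r^2/2}E\exp(r\Theta'\mu^{(1)})$, with $\Theta$ uniform on the unit sphere. Its logarithmic derivative is $-r+O(1)$, so the hazard rate of $\rho^2$ tends to $1/2$. Thus the survival function $\bar F$ of $\rho^2$ satisfies $\bar F(s-y)/\bar F(s)\to e^{y/2}$. For every $\epsilon>0$ and large $s$, this ratio is at most $C_\epsilon e^{y/2+\epsilon|y|}$ for all real $y$.

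Let $R=S-\rho^2$, which is a function of $X^{(2)}$. For $y\ge0$, dominated convergence gives
\[
\frac{\Pr_\mu(X^{(2)}\in\mathcal B,\ S>s+y)}{\bar F(s)}
=E_\mu\Bigl[1_{\mathcal B}(X^{(2)})\frac{\bar F(s+y-R)}{\bar F(s)}\Bigr]
\to e^{-y/2}E_\mu\bigl[1_{\mathcal B}(X^{(2)})e^{R/2}\bigr].
\]
The domination is integrable for small $\epsilon$ because $B$ is positive definite. This proves the first claim and (i). The same bound gives bounded exponential moments of $\|X^{(2)}\|^2$ and of $S-s$, and (ii) follows by the Cauchy--Schwarz inequality. Finally, given $(\rho,X^{(2)})$, the direction $\omega=X^{(1)}/\rho$ has density proportional to $\exp(\rho\,\omega'\mu^{(1)})$. Since $\rho\to\infty$ in probability, (iii) follows.
\end{proof}

Let $\sigma^2=v^{(2)\prime}B^{-1}v^{(2)}$ and suppose that $v^{(2)}\ne0$. Under $\mu=0$, given selection, the lemma and \eqref{eq-Delta} yield
\begin{equation}\label{eq-null}
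\begin{aligned}
Z&\Rightarrow N(0,\sigma^2)&&\text{if }v^{(1)}=0,\\
|Z|-\|v^{(1)}\|\sqrt s&\Rightarrow N(0,\sigma^2)&&\text{if }d=1\text{ and }v^{(1)}\ne0 .
\end{aligned}
\end{equation}
In both cases $b(s)-\|v^{(1)}\|\sqrt s$ has a finite limit.

The second lemma gives bounds that are uniform in the noncentrality. Write the survival function of $\chi^2_1$ as $\bar F_1(t)=e^{-t/2}\psi(t)$ for real $t$. Then $\psi\le1$, and
\begin{equation}\label{eq-psi}
\psi(t)=(2\pi)^{-1/2}\int_0^\infty(t+y)^{-1/2}e^{-y/2}\,dy\qquad(t\ge0).
\end{equation}

\begin{lemma}\label{lem-hazard}
Let $\bar F_\nu$ be the survival function of $\xi'D\xi$, where $\xi\sim N(\nu,I)$ and $D$ is a fixed positive semidefinite matrix with largest eigenvalue one. Then:
\begin{enumerate}
\item[(i)] $\bar F_\nu(t-y)\le2(1+\sqrt y)e^{y/2}\bar F_\nu(t)$ for all real $t$ and all $y\ge0$;
\item[(ii)] $\limsup_{t\to\infty}\sup_\nu\{-\bar F_\nu'(t)/\bar F_\nu(t)\}\le1/2$.
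\end{enumerate}
\end{lemma}
\begin{proof}
Mixtures of log-convex functions are log-convex. So by \eqref{eq-psi}, $\bar F_1$ is log-convex on $[0,\infty)$. Hence $\bar F_1(t)\ge\bar F_1(t-y)\bar F_1(y)$ for $t\ge y$, and the same inequality is trivial for $t<y$. Jensen's inequality gives $\psi(y)\ge\{\pi(y+2)/2\}^{-1/2}\ge1/\{2(1+\sqrt y)\}$. This proves (i) for $\chi^2_1$. By Lemma \ref{lem-mix}, $\xi'D\xi$ has the law of a $\chi^2_1$ variable plus an independent variable, and (i) follows by conditioning on the latter.

For (ii), restrict to the range of $D$, of dimension $k$. In polar coordinates relative to the ellipsoid $\{\omega:\omega'D\omega=1\}$,
\[
\bar F_\nu(r^2)=\int\!\!\int_0^\infty(r+y)^{k-1}e^{-\|(r+y)\omega-\nu\|^2/2}\,dy\;\varsigma(d\omega)
\]
for a finite measure $\varsigma$ on the ellipsoid. For $r\ge1$, the logarithm of the integrand has second derivative in $r$ at least $-C$, where $C$ depends only on $D$. Put $\ell(r)=-\log\bar F_\nu(r^2)$. Then $\ell(r)-Cr^2/2$ is concave on $r\ge1$. For $r\ge2$, concavity and (i) give
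\[
\ell'(r)\le\ell(r)-\ell(r-1)+C/2\le r+\log\{2(1+\sqrt{2r})\}+C/2 .
\]
The hazard rate at $r^2$ is $\ell'(r)/(2r)$, which proves (ii).
\end{proof}

\subsection{Class III}\label{app-III}

Here $|\Lambda|\ge2$, so $v^{(2)}\ne0$. Suppose first that $d\ge2$ and $v^{(1)}\ne0$. Under $\mu=0$, given selection, $|Z|/\sqrt s\Rightarrow|\Theta'v^{(1)}|$ with $\Theta$ uniform on the sphere. Hence $b(s)/\sqrt s$ has a limit strictly below $\|v^{(1)}\|$. Take $\mu^{(1)}=v^{(1)}$ and choose $\mu^{(2)}$ so that $v'\mu=0$. Then $Z/\sqrt s\to\|v^{(1)}\|$ in conditional probability, so the rejection probability tends to one.

Otherwise $d=1$ or $v^{(1)}=0$, and by the definition of the classes $\Lambda$ has at least two elements below one. Thus $v^{(2)}$ and $B^{-1}v^{(2)}$ are linearly independent. For any $M$ we can choose $\mu$ with
\[
\mu^{(1)}=v^{(1)},\qquad v^{(2)\prime}\mu^{(2)}=-\|v^{(1)}\|^2,\qquad v^{(2)\prime}B^{-1}\mu^{(2)}=M .
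\]
This $\mu$ satisfies $H$, and $Z-\|v^{(1)}\|\sqrt s\Rightarrow N(M,\sigma^2)$ by Lemma \ref{lem-limit}. By \eqref{eq-null}, $b(s)-\|v^{(1)}\|\sqrt s$ converges to a limit that does not involve $M$. Letting $M\to\infty$ proves (iii).

\subsection{Class II}

By \eqref{eq-null}, $b(s)$ tends to the $1-\alpha$ quantile of $|N(0,(1-\lambda)^{-1})|$.

\paragraph{The limit.} Under $H$, the density of $Z$ given selection is proportional to
\[
\phi(z)\,\bar F_\nu(s-\lambda z^2)/\bar F_\nu(s),
\]
where $\bar F_\nu$ is the survival function of $S-\lambda Z^2$. The normalizing integral is at least one. By Lemma \ref{lem-hazard}(i),
\[
\Pr\nolimits_\mu(|Z|>M\mid S>s)\le\int_{|z|>M}2(1+|z|)e^{\lambda z^2/2}\phi(z)\,dz .
\]
This tends to zero as $M\to\infty$, uniformly in $\mu\perp v$ and in $s$.

Fix $M$ and a small $\epsilon>0$, and put $\sigma_\epsilon^{-2}=1-\lambda(1+\epsilon)$. By Lemma \ref{lem-hazard}(ii), for large $s$ and all $\mu\perp v$, the ratio of the above density to the $N(0,\sigma_\epsilon^2)$ density is nonincreasing in $|z|$ on $|z|\le M$. Hence
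\[
\Pr\nolimits_\mu\{|Z|>b(s)\mid S>s,\ |Z|\le M\}\le\Pr\{\sigma_\epsilon|G|>b(s)\}.
\]
Letting $s\to\infty$, then $\epsilon\to0$ and $M\to\infty$, shows that $\bar\alpha(t_1)\to\alpha$.

\paragraph{The strict inequality.} In an eigenbasis, write $Z=X_2$ and
\[
S=X_1^2+U,\qquad U=V+R,\qquad V=\lambda Z^2,\qquad R=\sum_{i\ge3}\lambda_iX_i^2 .
\]
Since $\rank A\ge3$, we may assume that $\lambda_3>0$. We compare $\mu=0$ with $\mu=e_3$. Let $\tilde E$ and $\widetilde\Cov$ refer to the law weighted by $e^{U/2}$ and normalized. Under this law $Z\sim N(0,(1-\lambda)^{-1})$ is independent of $R$, and $U$ has all moments. The mean $r=\tilde ER$ is larger for $\mu=e_3$ than for $\mu=0$, by $\lambda_3/(1-\lambda_3)^2$. With $\chi=1\{|Z|>b(s)\}$, integrating out $X_1$ gives
\begin{equation}\label{eq-tilt}
\Pr\nolimits_\mu\{|Z|>b(s)\mid S>s\}=\tilde E\chi+\frac{\widetilde\Cov\{\chi,\psi(s-U)\}}{\tilde E\psi(s-U)} .
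\end{equation}

Put $\kappa_1=-\psi'(s)/\psi(s)$ and $\kappa_2=\psi''(s)/\{2\psi(s)\}$. By \eqref{eq-psi}, $s\kappa_1\to1/2$ and $s^2\kappa_2\to3/8$. For large $s$ and all $y\ge0$,
\[
\bigl|\psi(s-y)/\psi(s)-1-\kappa_1y-\kappa_2y^2\bigr|\le C(1+y^4)s^{-3}.
\]
For $y\le s/2$ this is Taylor's theorem. For $y>s/2$ it follows from $\psi\le1$ and $\psi(s)\asymp s^{-1/2}$. Let $c_j=\widetilde\Cov(\chi,V^j)$. The right side of \eqref{eq-tilt} then equals
\[
\tilde E\chi+\kappa_1c_1+\kappa_2c_2-\kappa_1^2c_1\tilde EV+(2\kappa_2-\kappa_1^2)\,c_1r+O(s^{-3}).
\]
Among the displayed quantities only $r$ depends on $\mu$. Also $s^2(2\kappa_2-\kappa_1^2)\to1/2$, and $c_1$ has a positive limit. So for large $s$ the rejection probability at $\mu=e_3$ exceeds its value $\alpha$ at $\mu=0$. This proves (ii).

\subsection{Classes Ia and Ib}

Class Ia is covered by Theorem \ref{thm-exact}. The only pairs in it that fall outside (a) and (b) have $0<\lambda<1$ and $\rank A=2$, and they satisfy (c).

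In class Ib, choose an eigenbasis in which
\[
Z=v_1X_1+v_2X_2,\qquad S=X_1^2+\lambda X_2^2+\sum_{i\ge3}\lambda_iX_i^2,\qquad v_1,v_2>0 .
\]
Put $V=v_2X_1-v_1X_2$. Under $H$ we have $(\mu_1,\mu_2)=\delta(v_2,-v_1)$, and by symmetry we may take $\delta\ge0$. Let $\pi(b,u,\delta)$ be $\Pr_\mu(|Z|>b\mid S>u)$ for this mean with $\mu_i=0$ for all $i\ge3$. By Lemma \ref{lem-mix}, it suffices to prove that for large $s$,
\begin{equation}\label{eq-goal}
\pi(b(s),u,\delta)\le\alpha\qquad\text{for all }u\le s\text{ and }\delta\ge0 .
\end{equation}
In Steps 1 and 2 we fix $M$ and write $b=v_1\sqrt u+c$ with $|c|\le M$.

\paragraph{Step 1: $\partial_u\pi(b,u,0)>0$ for large $u$, uniformly in $c$.}
The partial derivative is taken with $b$ fixed. Substitute $x=\tau y$ in the two integrals that define $\pi(b,\tau^2u,0)$, and differentiate at $\tau=1$. This gives
\[
2u\,\partial_u\pi(b,u,0)=b\,f_u(b)-\Cov_0\bigl(1\{|Z|>b\},\|X\|^2\mid S>u\bigr),
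\]
where $f_u$ is the null density of $|Z|$ given $S>u$. The covariance is bounded, by \eqref{eq-Delta} and Lemma \ref{lem-limit}(ii). Given $Z=b$, we have $X_1\sim N(v_1b,v_2^2)$. Since $X_1>\sqrt u$ implies $S>u$,
\[
f_u(b)\ge\frac{2\phi(b)\bar\Phi(y)}{\Pr_0(S>u)},\qquad y=v_2\sqrt u-v_1c/v_2 .
\]
Now $b^2+y^2=u+c^2/v_2^2$ and $\bar\Phi(y)\sim\phi(y)/y$. Lemma \ref{lem-limit} gives $\Pr_0(S>u)=O\{\phi(\sqrt u)/\sqrt u\}$. So $f_u(b)$ is bounded away from zero, and $bf_u(b)\to\infty$.

\paragraph{Step 2: $\pi(b,u,\delta)\le\pi(b,u,0)$ for large $u$, uniformly in $c$ and $\delta$.}
If not, the inequality fails along a sequence with $u\to\infty$, $c\to c_0$, $\delta>0$ and $\delta\to\delta_0\in[0,\infty]$. Put $w=v_2\sqrt u$ and $D=|V|-w$. Under $\mu=0$, given $S>u$, Lemma \ref{lem-limit} yields
\begin{equation}\label{eq-xi}
(|Z|-v_1\sqrt u,\ D)\Rightarrow(v_2\xi,\,-v_1\xi),\qquad\xi\sim N(0,(1-\lambda)^{-1}).
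\end{equation}
With $\Delta$ defined at the threshold $u$, we have $|D|\le\Delta/\sqrt u+\sqrt\Delta$. So every exponential moment of $|D|$ is eventually bounded.

\emph{Suppose that $\delta_0<\infty$.} The likelihood ratio is proportional to $e^{\delta V}$, and the events involved are invariant under $X\mapsto-X$. Hence $\pi(b,u,\delta)-\pi(b,u,0)$ has the sign of the conditional null covariance of $1\{|Z|>b\}$ and $\cosh(\delta V)$. We may replace $\cosh(\delta V)$ by its increasing affine transform
\[
k(D)=\frac{\cosh(\delta V)-\cosh(\delta w)}{\delta\sinh(\delta w)}
=\int_0^D\{\cosh(\delta t)+\coth(\delta w)\sinh(\delta t)\}\,dt .
\]
Since $0\le\coth(\delta w)-1\le1/(\delta w)$, the integrand differs from $e^{\delta t}$ by at most $|t|e^{\delta|t|}/w$. Thus $k$ converges locally uniformly to the strictly increasing function $k_0(y)=\int_0^ye^{\delta_0t}dt$, and $|k(y)|\le Ce^{C|y|}$. By \eqref{eq-xi} and uniform integrability, the covariance tends to
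\[
\Cov\bigl(1\{v_2\xi>c_0\},\,k_0(-v_1\xi)\bigr)<0 .
\]
This is a contradiction.

\emph{Suppose that $\delta_0=\infty$.} By \eqref{eq-xi}, $\pi(b,u,0)$ has a positive limit, so it is enough to show that $\pi(b,u,\delta)\to0$. If $\delta v_2\ge\sqrt u$, selection has probability at least $1/2$, and $\pi(b,u,\delta)\le4\bar\Phi(b)\to0$. We may therefore assume that $\delta v_2<\sqrt u$.

Given selection and the other coordinates, each of $X_1$ and $-X_2$ is a $N(\nu,1)$ variable, with $\nu\to\infty$, conditioned on its absolute value exceeding some $h\ge0$. Such a variable tends to $+\infty$ in probability, uniformly in $h$. Indeed, the conditioning makes its absolute value stochastically larger, and given absolute value $r$ it is negative with probability $1/(1+e^{2\nu r})$. For $X_1$ the conditioning event contains $\{X_1>\sqrt u\}$. So for $y\ge0$ the conditional probability of $X_1>\sqrt u+y$ is at most
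\[
\frac{\bar\Phi(\sqrt u-\delta v_2+y)}{\bar\Phi(\sqrt u-\delta v_2)}\le2\bar\Phi(y),
\]
by log-concavity of $\bar\Phi$. It follows that $Z-v_1\sqrt u\to-\infty$ and $V\to+\infty$ in conditional probability. In particular $\Pr(Z>b\mid S>u)\to0$.

In the coordinates $(Z,V)$, the cross term of $S$ is $2(1-\lambda)v_1v_2ZV$. On $\{Z<0<V\}$, changing the sign of $Z$ therefore increases $S$, and this change preserves the unconditional law. Hence
\[
\Pr(Z<-b\mid S>u)\le\Pr(Z>b\mid S>u)+\Pr(V\le0\mid S>u)\to0 .
\]
This completes Step 2.

\paragraph{Step 3: proof of \eqref{eq-goal}.}
Condition on $X_3,\dots,X_m$ and apply Theorem \ref{thm-exact}(c) to $(X_1,X_2)$. This gives
\[
\pi(b,u,\delta)\le\sup_{u'\le u}\Pr\nolimits_0(|Z|>b\mid X_1^2+\lambda X_2^2>u').
\]
The conditional null laws of $|Z|-v_1\sqrt{u'_+}$ on the right form a tight family over all real $u'$. For large $u'$ this follows from \eqref{eq-null} in dimension two. For the remaining $u'$ the conditioning event has probability bounded below. So there is an $M$ such that $\pi(b,u,\delta)\le\alpha$ whenever $b\ge v_1\sqrt{u_+}+M$. By \eqref{eq-null} we may enlarge $M$ so that $|b(s)-v_1\sqrt s|\le M$ for large $s$.

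It remains to consider $u\le s$ with $b(s)<v_1\sqrt{u_+}+M$. Such $u$ tend to infinity with $s$, and $|b(s)-v_1\sqrt{u'}|\le M$ for all $u'\in[u,s]$. Steps 2 and 1 then give
\[
\pi(b(s),u,\delta)\le\pi(b(s),u,0)\le\pi(b(s),s,0)=\alpha .
\]
This proves \eqref{eq-goal} and part (i). \qed

\section{Proof of Corollary \ref{cor-all}}\label{app-cor}

Sufficiency follows from Theorem \ref{thm-exact}(a) and (c). Conversely, let $m\ge3$, $\rank A\ge2$ and $A\ne I$. Let $1=\lambda_1\ge\dots\ge\lambda_m$ be the eigenvalues, with orthonormal eigenvectors $e_i$. If $d\ge2$, then $v=(e_1+e_m)/\sqrt2$ is in class III. If $d=1$ and $\lambda_2>\lambda_m$, then $v=(e_2+e_m)/\sqrt2$ is in class III. Otherwise $1>\lambda_2=\dots=\lambda_m>0$, and $v=e_2$ is in class II. In each case validity fails by Theorem \ref{thm-class}.

For the last claim, $|\Lambda|\ge3$ exactly when $v$, $Av$ and $A^2v$ are linearly independent. For fixed $v$ and $m\ge3$, their Gram determinant is a nonzero polynomial in the entries of $K$. Its zero set has measure zero. \qed

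\section{Proof of Theorems \ref{thm-all} and \ref{thm-ci}}\label{app-all}

Let $\mu$ be arbitrary and put $\theta=v'\mu$. Since $v$, $g$ and the range of $\Pi$ are mutually orthogonal, $Z$, $L$ and $\Pi X$ are independent. Let $w_l$ attain the minimum $q(l)$, so that $\Pi Aw_l=0$. On $\{L=l\}$ we have $W-w_l=\Pi(X-w_l)$, and therefore
\[
S=aZ^2+2lZ+q(l)+(X-w_l)'\Pi A\Pi(X-w_l).
\]
By Lemma \ref{lem-mix}(i), given $L=l$, the pair $(Z,S)$ has the law of $(Z^*,S^*+Y)$ for an independent $Y\ge0$.

We have $S^*=(Z^*v+w_l)'A(Z^*v+w_l)+Q_0$. This variable is almost surely positive and is unbounded above, because either $a>0$, or $Av=0$ and $\Pi A\Pi=A\ne0$. So thresholds $u<0$ add nothing to the supremum in Lemma \ref{lem-mix}(ii), and
\[
\Pr\nolimits_\mu(\pm Z\ge\pm z\mid L=l,\ S>s)\le p_\theta^\pm(z,l).
\]
The left side is the tail function of a continuous law. Evaluated at $Z$, it is conditionally uniform. Hence
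\[
\Pr\nolimits_\mu\{p_\theta^\pm(Z,L)\le\alpha/2\mid L,\ S>s\}\le\alpha/2 .
\]
The union bound gives the validity of $p^*$ and the coverage of $\mathcal I$.

For each $u$, the law of $Z^*$ given $S^*>u$ is an exponential family in $\theta$. So $p_\theta^+$ is nondecreasing in $\theta$ and $p_\theta^-$ is nonincreasing, and $\mathcal I$ is an interval.

In cases (a) and (b) we have $g=0$, $L=0$ and $q(0)=0$. At $\theta=0$, the pair $(Z^*,S^*)$ has the law of $(Z,S)$ under $\mu=0$, and its conditional laws are symmetric in $Z^*$. For $z\ge0$, Lemma \ref{lem-mono} gives $p_0^+=p_{GN}/2\le1/2\le p_0^-$. The case $z<0$ is symmetric. Thus $p^*=p_{GN}$. \qed

\section{Proof of Theorem \ref{thm-power}}\label{app-power}

\paragraph{Part (i).} By symmetry, assume that the observed values $z$ of $Z$ and $T=z-(az+l)/\lambda_*$ are positive. Put $\kappa=1-a/\lambda_*\in(0,1]$. Fix $u$, and let $f$ be the density of $Z^*$ given $S^*>u$, at $\theta=0$. Then $f(\zeta)$ is proportional to $\phi(\zeta)\bar F\{u-q(l)-a\zeta^2-2l\zeta\}$, where $\bar F$ is the survival function of $Q_0$.

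Let $\zeta\ge z$. In passing from $\zeta-M$ to $\zeta$, the quadratic $a\zeta^2+2l\zeta$ increases by at most
\[
2M(a\zeta+l)=2M\lambda_*\{\zeta-T-\kappa(\zeta-z)\}\le\lambda_*y,\qquad y=2M\{\zeta-M-\kappa(\zeta-z)\}.
\]
Here $0\le y\le\zeta^2$. Also $\phi(\zeta)/\phi(\zeta-M)=e^{-M(\zeta-M)-M^2/2}$. Lemma \ref{lem-hazard}(i), applied to $Q_0/\lambda_*$, gives
\[
f(\zeta)\le2(1+\zeta)e^{-M\kappa(\zeta-z)}e^{-M^2/2}f(\zeta-M)\le2(1+z)e^{-M^2/2}f(\zeta-M).
\]
The last step uses $M\kappa(1+z)\ge M^2\kappa\ge1$. Integrating over $\zeta\ge z$ and taking the supremum over $u$ gives $p_0^+\le2(1+z)e^{-M^2/2}$, as required.

\paragraph{Part (ii).} The leading eigenspace is orthogonal to $v$ and $Av$, so $\lambda_*=1$. Also $0<a<1$. By Lemma \ref{lem-limit}, given selection and as $s\to\infty$, the triple $(Z,T,S-s)$ converges in law to
\[
(\delta\sigma^2+N_1,\ \delta+N_2,\ \mathcal E).
\]
Here $(N_1,N_2)$ is centred normal with a law not depending on $\delta$, and $\mathcal E\sim\chi^2_2$. The claim about $p^*$ now follows from part (i).

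The construction in Appendix \ref{app-III} shows that a valid critical value for $|Z|$ must tend to infinity with $s$. Since $Z$ is tight under $\mu=\delta v$, the power of such a test tends to zero for each $\delta$.

Given $W$, a value $Z-y$ of the statistic leads to selection exactly when
\[
(S-s)-2y(Z-T)+ay^2>0 .
\]
So $p'$ is a continuous function of $(Z,T,S-s)$ that does not involve $s$, and we may evaluate it at the limiting triple. Let $\delta\to\infty$. The excluded values of the statistic form an interval $[z_-,z_+]$ with
\[
\delta(Z-z_+)\to\frac{\mathcal E}{2(\sigma^2-1)},\qquad\frac{z_-}{\delta}\to\sigma^2-\frac{2(\sigma^2-1)}a<-\sigma^2 .
\]
The last inequality is equivalent to $\sigma^2>1/(1-a)$, which is Jensen's inequality and is strict because $|\Lambda|\ge2$. Hence
\[
p'=\frac{\bar\Phi(Z)}{\bar\Phi(z_+)+\bar\Phi(-z_-)}\to\exp\Bigl\{-\frac{\sigma^2\mathcal E}{2(\sigma^2-1)}\Bigr\}.
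\]
The limit is at most $\alpha$ with probability $\alpha^{1-1/\sigma^2}$. The portmanteau theorem gives the stated bound. \qed

\end{document}
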